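\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\one}{\mathbf 1}
\newcommand{\Res}{\mathop{\rm Res}}

\title{\bf The finite critical $A_{n-1}^{(1)}$ chain at $\xi=n+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute all local correlation functions of the twisted $A_{n-1}^{(1)}$ chain at $q=-e^{\pi i/(n+1)}$, for every rank and every length $L=nk$. They are finite sums of residues. For large $L$ they are rational in $L$, and they converge to integral solutions of the quantum Knizhnik--Zamolodchikov equation. For the emptiness formation probability we obtain a product formula.
\end{abstract}

\section{Introduction}

The $A_{n-1}^{(1)}$ chain of length $L$, with twist $\kappa={\rm diag}(\kappa_1,\dots,\kappa_n)$, has the Hamiltonian
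\begin{equation}
H_L=\sum_{j=1}^L\sum_{a\ne b}\left(q^{{\rm sgn}(b-a)}e_{aa}^{(j)}e_{bb}^{(j+1)}-e_{ba}^{(j)}e_{ab}^{(j+1)}\right),
\qquad e_{ab}^{(L+1)}=\frac{\kappa_a}{\kappa_b}e_{ab}^{(1)}.
\end{equation}
In the critical regime $q=-e^{\pi i/\xi}$, T.~Kojima and S.~Yamasita \cite{KY} wrote the diagonal $N$ point functions of the infinite chain as $(n-1)N$-fold integrals, extending the case $n=2$ of \cite{JM,JKM}. These integrals solve difference equations which the correlation functions are expected to obey. They are not derived from the Hamiltonian, and they are not evaluated. For $n\ge3$, later work has given functional equations \cite{KNR}, and explicit values for at most three sites of the infinite isotropic chain \cite{BHN,RK}.

In this paper we compute the correlation functions directly on the finite chain, for any number of sites, at the \emph{combinatorial point} $\xi=n+1$:
\begin{equation}
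p=n+1,\qquad q=-e^{\pi i/p},\qquad t=q^{-2},\qquad \kappa_a=t^a,\qquad L=nk. \label{CP}
\end{equation}
Let $\mathcal H$ be the sector in which every letter $1,\dots,n$ occurs $k$ times. Let $\psi\in\mathcal H$ be the ground state of P.~Di~Francesco and P.~Zinn-Justin \cite{DZ}, written in the spin basis (see section 4). Let $\Pi$ be the joint spectral projector of the transfer matrices belonging to $\psi$. We shall show that $\Pi$ has rank one, so that
\begin{equation}
\Pi\,\mathcal O\,\psi=\langle\mathcal O\rangle\,\psi
\end{equation}
defines the usual average between left and right eigenvectors. For $n\ge3$ the operator $H_L$ is not Hermitian, and the left eigenvector is not the conjugate of $\psi$. This is the main difficulty, and it does not occur for the XXZ chain.

The answer has two ingredients. The first is a function $G_\sigma(u;y)$, independent of $L$, given by the finite residue sum (\ref{Z}). The second is the vector $Q=(Q_1,\dots,Q_n)$ of polynomials
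\begin{equation}
Q_a(x)=\frac1{(1-x)^L}\oint\frac{d\lambda}{2\pi i}\frac{x^\lambda}{(\lambda-pk)\pi_a(\lambda)},\qquad
\pi_c(\lambda)=\prod_{\substack{0\le s<pk\\ s\not\equiv-c\ ({\rm mod}\ p)}}(\lambda-s), \label{Q}
\end{equation}
where the contour encloses all poles. We set $\one=(1,\dots,1)$ and
\[
G^Q(u)=G(u;Q(u_1),Q(u_2),\dots),\qquad
W_0(x)=\frac{\det(\kappa^jQ(t^jx))_{0\le j<n}}{\det(\kappa^j\one)_{0\le j<n}}.
\]
The function $G^Q$ is a polynomial. We write $\bar x=(t^{n-1}x,\dots,tx)$, and $\hat b$ for the word $(n,n-1,\dots,1)$ with $b$ omitted.

\begin{thm}\label{T1}
At the point (\ref{CP}), $\Pi$ has rank one and $H_L\psi=-2L\cos(\pi/p)\,\psi$. If $N\le L$ and $(b_j)$ is a rearrangement of $(a_j)$, then
\begin{equation}
\left\langle e^{(1)}_{b_1a_1}\cdots e^{(N)}_{b_Na_N}\right\rangle
=\frac{(-q)^{N-b_1-\cdots-b_N}}{\nu_N\,W_0(1)^N}\;
G^Q_{a_1\cdots a_N\hat b_N\cdots\hat b_1}(1,\dots,1,\bar1,\dots,\bar1), \label{main}
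\end{equation}
where $\nu_N=(-1)^{N\binom n3}\left(p\,t\,q^{-np/2}\right)^{\binom N2}$.
\end{thm}
All other products of matrix units change the weight and have zero average.

\begin{thm}\label{T2}
For $k\ge N$ the average (\ref{main}) is a rational function of $L$ over $\mathbb Q(q)$, with poles only at integers $0<|L|\le n(N-1)$. It has a limit in $\mathbb Q(q)$ as $L\to\infty$. The limit is given by (\ref{main}) with $Q_a(u)=u^{a/n}$ and $\arg t^l=-2\pi l/p$. For this $Q$ the residue sum becomes the multiple integral (\ref{integral}).
\end{thm}

\begin{thm}\label{T3}
For every letter $a$ and $N\le L$,
\begin{equation}
\left\langle e^{(1)}_{aa}\cdots e^{(N)}_{aa}\right\rangle
=\frac1{n^N}\prod_{j=1}^{N-1}\left(\sin^2\frac\pi{n+1}\cdot\frac{(n+1)^2j^2-1}{4j^2-1}\cdot\frac{k^2-j^2}{L^2-j^2}\right)^{N-j}. \label{EFP}
\end{equation}
\end{thm}

For $n=2$, formula (\ref{EFP}) was conjectured by A.~V.~Razumov and Yu.~G.~Stroganov \cite{RS}. It was obtained for $L=\infty$ in \cite{KMST} and proved for finite $L$ by L.~Cantini \cite{C}. Cantini left open whether such finite size formulae can be found for other models, the $U_q(sl_n)$ chain among them. We know of no earlier formula of this kind for $n\ge3$.

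The theorems concern one value of $\xi$ for each rank. The name ground state follows \cite{DZ}, where $\psi$ is the Perron--Frobenius vector of the associated face model. We neither prove nor use that its energy has the least real part in all of $\mathcal H$.

We should mention the sources of our tools. The eigenvalue of $\psi$ is discussed in \cite{AS,DZ}. The kernel in (\ref{Z}) is that of \cite{RSZ}, nested as in \cite{TV}. Iterated residues and vanishing conditions like ours define the Baker--Akhiezer functions of \cite{Ch,FV}. In the rational case, \cite{MTV} shows that the Bethe algebra generates the chain from one vector. Our main step, Proposition \ref{key}, expresses the action of every local operator on $\psi$ explicitly through Baxter operators. It holds for generic $q$ and $\kappa$, and it removes the need for the left eigenvector.

Section 2 describes the transfer matrices. Section 3 lists the relations obeyed by $G$, section 4 realizes $G$ by residues, and section 5 proves the relations. Section 6 treats the Baxter operators, and section 7 derives the three theorems. Appendix A concerns the polynomials $Q_a$, and Appendix B evaluates a determinant.

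\section{The finite $A_{n-1}^{(1)}$ chain}

In sections 2--6 the parameters are general. We assume only that $t=q^{-2}$ satisfies $t^j\ne1$ for $1\le j\le n$, and that the $\kappa_a$ are distinct and nonzero. Let $V=\mathbb C^n$ have the basis $v_1,\dots,v_n$, and set
\[
[u,w]=qu-q^{-1}w,\qquad \theta=(-1)^nq^{n+1},\qquad \phi(x)=(1-x)^L,\qquad \Delta(u)=\prod_{i<j}(u_i-u_j).
\]
Let $\chi_r$ be the $r$-th elementary symmetric function of the $\kappa_a$. For a word $\alpha$ we write $|\alpha|=\sum\alpha_i$ and $\kappa_\alpha=\prod\kappa_{\alpha_i}$. We put $\epsilon_\alpha=(-q)^{\#\{i<j:\,\alpha_i<\alpha_j\}}$ if the letters of $\alpha$ are distinct, and $\epsilon_\alpha=0$ otherwise. A word is \emph{balanced} if all $n$ letters occur equally often.

The local Hamiltonian and the $R$-matrix are
\begin{equation}
h(v_a\otimes v_b)=q^{{\rm sgn}(b-a)}v_a\otimes v_b-v_b\otimes v_a,\qquad
\check R(u,w)=\frac{[w,u]+(u-w)h}{[u,w]}.
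\end{equation}
A subscript $i$ means that they act on the factors $i,i+1$. The matrix $h$ is symmetric, and $\check R=1$ on its eigenspace $h=q+q^{-1}$. The common eigenspace $h_i=q+q^{-1}$ in $V^{\otimes r}$ is spanned by the vectors $\sum\epsilon_\beta v_\beta$, where $\beta$ runs over the orderings of a set of $r$ letters. Let $A_r$ be the symmetric projector onto it.

We define the monodromy matrix and the transfer matrices by
\begin{gather}
\check R_L(x,1)\cdots\check R_1(x,1)(v_b\otimes w)=\sum_aT_{ab}(x)w\otimes v_a\qquad(w\in V^{\otimes L}),\\
\tau_r(x)=\sum_{\beta,\beta'}(A_r)_{\beta'\beta}\,\kappa_\beta\,T_{\beta_1\beta_1'}(t^{-1}x)\cdots T_{\beta_r\beta_r'}(t^{-r}x)\qquad(0\le r<n).
\end{gather}
We use the standard consequence of the Yang--Baxter equation and fusion \cite{KRS,J} that all $\tau_r(x)$ commute with one another.

The operator $\Omega=\tau_1(t)$ is the twisted shift $v_{\sigma a}\mapsto\kappa_av_{a\sigma}$. We have $\kappa_aT_{ab}(1)=e^{(1)}_{ba}\Omega$ (cf.\ \cite{MT}), and therefore
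\begin{equation}
\kappa_{a_1}T_{a_1b_1}(1)\cdots\kappa_{a_N}T_{a_Nb_N}(1)=e^{(1)}_{b_1a_1}\cdots e^{(N)}_{b_Na_N}\Omega^N\qquad(N\le L). \label{inv}
\end{equation}
Differentiating $\check R$ gives
\begin{equation}
(q-q^{-1})\,\Omega^{-1}\frac d{dx}\tau_1(tx)\Big|_{x=1}=H_L-L(q+q^{-1}). \label{logder}
\end{equation}
From $\check R(0,1)=q(h-q)$ we see that $T_{ab}(0)=0$ for $a>b$, and that $T_{aa}(0)=\theta^k$ on $\mathcal H$. Hence the operators on $\mathcal H$
\begin{equation}
\Lambda_r(x)=\theta^{-kr}\phi(t^{-r-1}x)\tau_r(x)\quad(0\le r<n),\qquad \Lambda_n(x)=\chi_n\phi(x)
\end{equation}
satisfy $\Lambda_r(0)=\chi_r$. We allow $L=0$, in which case $T_{ab}=\delta_{ab}$.

\section{Exchange relations}

We consider functions $F=\sum F_\sigma v_\sigma$ satisfying
\begin{equation}
F(\dots,u_{i+1},u_i,\dots)=\check R_i(u_i,u_{i+1})F(\dots,u_i,u_{i+1},\dots). \label{ex}
\end{equation}
A \emph{string} is a sequence of the form $(t^{l-1}x,\dots,tx,x)$.

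\begin{lem}\label{basic}
Let $F$ be a power series solution of (\ref{ex}) of fixed weight.

(i) If some adjacent arguments form a string, then $F_{\cdots\alpha\cdots}$, with $\alpha$ in these positions, is $\epsilon_\alpha$ times a function independent of the order of $\alpha$.

(ii) $F$ is determined by its component on the weakly decreasing word. This component is the product of $[u_i,u_j]$, over the pairs $i<j$ in the same block of equal letters, times a series symmetric in each block.
\end{lem}
Indeed, (\ref{ex}) reads
\begin{equation}
(u_i-u_{i+1})h_iF=[u_i,u_{i+1}]F^s-[u_{i+1},u_i]F, \label{ex2}
\end{equation}
where $F^s$ is $F$ with the two arguments exchanged. At $u_i=tu_{i+1}$ this gives $h_iF=(q+q^{-1})F$, whence (i). If $\sigma_i\ne\sigma_{i+1}$, it expresses the component with these letters exchanged through $F_\sigma$. If $\sigma_i=\sigma_{i+1}$, it says that $F_\sigma/[u_i,u_{i+1}]$ is symmetric. So the quotient in (ii) is symmetric in each block. It has no pole at $[u_j,u_i]=0$ for $i<j$, and hence none at $[u_i,u_j]=0$.

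Now let $\sigma$ be balanced of length $d=nm$. To each argument $u_j$ we attach a vector $y_j=(y_j^1,\dots,y_j^n)\in V$. Set
\[
W(\eta_1,\dots,\eta_n)=\frac{\det(\kappa^{n-1}\eta_1,\dots,\kappa\eta_{n-1},\eta_n)}{\det(\kappa^{n-1}\one,\dots,\kappa\one,\one)},\quad
\mu=(-1)^nq^{-n(n+1)/2},\quad c_m=(-1)^{\binom n3}\mu^{m-1}.
\]

\begin{prop}\label{props}
The functions $Z_\sigma(u;y)$ of section 4 and $G_\sigma=Z_\sigma/\Delta(u)$ have the following properties.

(a) $Z$ is linear in each $y_j$, and $Z(u;Dy_1,\dots,Dy_d)=(\det D)^mZ(u;y)$ for diagonal $D$. It is a homogeneous polynomial in $u$ of degree $\binom d2+n\binom m2$, and has degree at most $d+m-2$ in each $u_j$.

(b) $Z=0$ if, for some $i<j$, either $u_i=u_j$ and $y_i=y_j$, or $u_i=tu_j$ and $\kappa y_i=y_j$.

(c) $G$ satisfies (\ref{ex}), the vectors being exchanged together with the arguments.

(d) $Z_{a\sigma}(tx,u;\eta,y)=\kappa_a^{-1}q^{2-d-m}Z_{\sigma a}(u,x;y,\kappa\eta)$.

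(e) If $s=(t^{n-1}x,\dots,x)$ and $\sigma$ has length $l$, then
\[
G_{\sigma\alpha\rho}(u,s,u';y,\eta,y')=c_m\theta^l\epsilon_\alpha W(\eta)\prod_j(u_j-t^nx)\prod_j(u_j'-t^{-1}x)\,G_{\sigma\rho}(u,u';y,y').
\]

(f) Let $\sigma_1=a$. Then $Z_\sigma|_{u_1=0}$ involves $y_1^b$ only for $b\ge a$. The coefficient of $u_1^{d+m-2}$ in $Z_\sigma$ involves $y_1^b$ only for $b\le a$.
\end{prop}

\section{Residue realizations}

We define $Z$ by recursion on the number of letters. Let $\ell_1<\dots<\ell_{d'}$, $d'=d-m$, be the positions of the letters $\ne1$ in $\sigma$, and let $\sigma'$ be the word they form. Let $Z'$ be the function for the letters $2,\dots,n$ and the twist $\kappa'={\rm diag}(\kappa_2,\dots,\kappa_n)$. Set
\begin{equation}
g_\ell(w)=\frac{(q-q^{-1})u_\ell}{\prod_{j\le\ell}(w-u_j)\prod_{j\ge\ell}[w,u_j]},\qquad
f(y)=\left(\frac{\kappa_b}{\kappa_b-\kappa_1}\frac{y^b}{y^1}\right)_{2\le b\le n}.
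\end{equation}
For $\varphi(w;\eta)$ rational in $w$ and linear in $\eta\in\mathbb C^{n-1}$, set
\begin{equation}
\mathcal L[\varphi]=\sum_{j=1}^d\left(\Res_{w=u_j}\varphi(w;f(y_j))+\Res_{w=tu_j}\varphi(w;f(\kappa^{-1}y_j))\right).
\end{equation}
With $\mathcal L_i$ acting on the pair $(w_i;\eta_i)$, the realization is
\begin{equation}
Z_\sigma(u;y)=\prod_{i<j}(u_i-u_j)[u_i,u_j]\ \prod_jy_j^1\ \ \mathcal L_1\cdots\mathcal L_{d'}\Big[\prod_{i=1}^{d'}g_{\ell_i}(w_i)\,Z'_{\sigma'}(w;\eta)\Big]. \label{Z}
\end{equation}
For the empty word $Z=1$. We shall use
\begin{equation}
f(\kappa^{-1}y)=\kappa_1\kappa'^{-1}f(y),\quad f(\one)-f(\kappa^{-1}\one)=\one,\quad
\Res_{w=u_\ell}g_\ell=\prod_{j<\ell}\frac1{u_\ell-u_j}\prod_{j>\ell}\frac1{[u_\ell,u_j]}. \label{aux}
\end{equation}

Put $\Psi(u)=G(u;\one,\dots,\one)$, and $\Psi_\sigma=0$ for unbalanced $\sigma$. By (a) and (b) this is a polynomial, of degree at most $m-1$ in each variable. Since $Z'$ has degree at most $d-2$ in $w_i$, the bracket in (\ref{Z}) is $O(w_i^{-3})$, and its residues sum to zero. So for $\Psi$ we have $\mathcal L[\varphi]=\sum_j\Res_{w=u_j}\varphi(w;\one)$. In particular $\Psi$ does not depend on $\kappa$.

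For the decreasing word $\omega=n^m\cdots1^m$ only $w_i=u_i$ contributes, and we get
\begin{equation}
\Psi_\omega=\pm\prod_{i<j,\ \omega_i=\omega_j}[u_i,u_j].
\end{equation}
When all ratios $\kappa_a/\kappa_{a+1}$ tend to zero, the residues at $tu_j$ drop out for arbitrary $y$. The same computation then gives
\begin{equation}
G_\omega(u;y)\longrightarrow\Psi_\omega(u)\prod_jy_j^{\omega_j}. \label{lim}
\end{equation}
The polynomial $\Psi$ is the level one solution of \cite{DZ}. It satisfies
\begin{equation}
\Psi_{a\sigma}(t^{n+1}x,u)=-\theta^{2-m}t^a\,\Psi_{\sigma a}(u,x). \label{cyc}
\end{equation}
Taking $m=k$, we set $\psi=\Psi(1,\dots,1)\ne0$.

\section{Proof}

We prove Proposition \ref{props} by induction on the number of letters. For one letter $Z$ is the prefactor of (\ref{Z}), and all statements are immediate.

\medskip\noindent
{\it Properties (a) and (b).} Each term of (\ref{Z}) places every $w_i$ at a point $u_j$ or $tu_j$. We say that $w_i$ is attached to $j$. A term in which two variables are attached to the same $j$ vanishes by (b) for $Z'$. This is clear if they sit at the same point. If $w_i=tu_j$ and $w_{i'}=u_j$, then $\ell_i\le j\le\ell_{i'}$, so $i<i'$, and the second case of (b) applies by (\ref{aux}). Hence $Z$ is linear in $y_j$. The behaviour under $D$ and the total degree follow by counting.

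The residues have poles only at $u_i=u_j$ and $u_i=tu_j$ with $i<j$. Near a generic point of $u_i=tu_j$ we write
\begin{equation}
\mathcal L[\varphi]=\mathcal L^0[\varphi]+\Res_{w=u_i}\varphi\big(w;f(y_i)-f(\kappa^{-1}y_j)\big). \label{split}
\end{equation}
In $\mathcal L^0$ the two colliding poles carry the same vector. They combine into one contour integral, which is regular. The second piece has at most a simple pole, and by (b) for $Z'$ it can act on only one variable. So the factor $[u_i,u_j]$ cancels the pole. If $\kappa y_i=y_j$, the second piece is absent and $Z$ vanishes.

Near $u_i=u_j$ we split off the two residues attached to $i$, with $f(y_i)$ replaced by $f(y_i)-f(y_j)$. This piece also acts on at most one variable, and we conclude in the same way.

As $u_j\to\infty$, every residue of $w^sg_\ell(w)$ with $s\le d-2$ is $O(u_j^{-1})$. So the degree in $u_j$ is at most $2(d-1)-d'=d+m-2$.

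\medskip\noindent
{\it Property (f).} As $u_1\to\infty$, a residue of $w^sg_\ell$ attached to $1$ is $O(u_1^{-2})$, unless $\ell=1$ and $s=d-2$. Hence the top coefficient depends on $y_1$ only through $y_1^1$ and, if $a>1$, through the top coefficient of $Z'$ in $w_1$. If $a>1$ and $u_1\to0$, the numerator of $g_1$ kills all terms except those with $w_1$ attached to $1$, and in these $w_1\to0$. Both claims now follow by induction.

\medskip\noindent
{\it Property (c).} Call the two arguments $u_1,u_2$, and put $J=G/[u_1,u_2]$. We must show
\begin{equation}
[u_2,u_1](J^s-J)=(u_1-u_2)hJ. \label{J}
\end{equation}
Everything in $J$ is symmetric except the factors $g_\ell$ of these two positions. For the letters $(1,1)$ there is nothing to prove. For $(1,b)$ and $(b,1)$ the factors are $u_2[w,u_1]$ and $u_1(w-u_2)$, up to a common symmetric function. These two polynomials satisfy (\ref{J}).

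If both letters exceed $1$, the factor is $A=(w_1-u_2)[w_2,u_1]$, up to a function symmetric in $u_1,u_2$ and in $w_1,w_2$. We have
\[
A|_{u_1\leftrightarrow u_2}-A=(u_2-u_1)[w_2,w_1],\qquad A-A|_{w_1\leftrightarrow w_2}=(w_1-w_2)[u_2,u_1].
\]
As with the weak equalities of \cite{KY}, write $\sim$ for equality after symmetrization in the pairs $(w_1;\eta_1)$, $(w_2;\eta_2)$. Relation (\ref{ex2}) for $Z'$ reads $(w_1-w_2)hZ'=-[w_1,w_2]Z'^s-[w_2,w_1]Z'$. So $hZ'$ is antisymmetric, and
\[
A\,hZ'\sim\tfrac12[u_2,u_1](w_1-w_2)hZ'\sim-[u_2,u_1][w_2,w_1]Z'.
\]
This is (\ref{J}).

\medskip\noindent
{\it Property (d).} The ratio of the left prefactor to the right one is $\kappa_1^{-1}t^{d-1}$. For a position inside $\sigma$, the left kernel is $q$ times the right one, and their poles carry the same vectors. For $a=1$ the total is $\kappa_1^{-1}t^{d-1}q^{d'}$, as claimed.

For $a>1$, substitute $w_1=tw$ on the left. Then $g_1(w_1)dw_1$ becomes $q^{d-1}$ times the form $g_d(w)dw$ of the right side. At each pole the vector is $\kappa_1\kappa'^{-1}$ times the vector of the right side. By induction the total is
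\[
\kappa_1^{-1}t^{d-1}\cdot q^{d'-1}\cdot q^{d-1}\cdot\kappa_1\kappa_a^{-1}q^{2-d'-m}=\kappa_a^{-1}q^{2-d-m}.
\]

\medskip\noindent
{\it Property (e).} By the proof of Lemma \ref{basic}(i) we may take $\alpha=(n,\dots,1)$. In terms of $Z$, the claim is
\[
Z_{\sigma\alpha\rho}=(-1)^{\binom n3}q^{-\binom n2(m-1)}\Delta(s)W(\eta)\prod_jA_n^-(u_j)\prod_jA_n^+(u_j')\,Z_{\sigma\rho},
\]
\[
A_n^-(u)=(-1)^{n-1}q^n(u-ts_1)\prod_{i=1}^n(u-s_i),\qquad
A_n^+(u)=(-1)^{n-1}q^{-1}(u-t^{-1}s_n)\prod_{i=1}^n(u-s_i).
\]
Let $s$ tend to the string. As in (\ref{split}), split off the $n-1$ pieces $\Res_{w=s_i}\varphi(w;\eta_i')$, where $\eta_i'=f(\eta_i)-f(\kappa^{-1}\eta_{i+1})$. The rest $\mathcal L^0$ is regular.

Only the $i$-th piece can cancel the vanishing factor $[s_i,s_{i+1}]$. It acts at most once, and it is singular only on the variables at the positions of $s_i$ and $s_{i+1}$. The position of $s_n$ has no variable. So one choice survives: the variable at the position of $s_i$ receives the $i$-th piece, and all others receive $\mathcal L^0$.

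Now $Z'$ contains the string $(s_1,\dots,s_{n-1})$, and we apply the induction hypothesis. For each of the $(n-1)(m-1)$ other variables, $A^\mp_{n-1}(w)$ cancels the $n$ factors of $g_\ell(w)$ that involve $s$, and leaves $(-1)^nq^{-1}$. Thus $\mathcal L^0$ becomes the functional for the word $\sigma\rho$. The prefactor and the residues (\ref{aux}) produce the factors $A_n^\mp$, and they turn $\Delta(s_1,\dots,s_{n-1})$ into $(-1)^{\binom{n-1}2}\Delta(s)$.

Finally, normalize the first row of the determinant $W(\eta)$ and subtract adjacent columns. This shows that $W(\eta)$ is proportional to $\prod_i\eta_i^1\cdot W'(\eta')$. The constant is $1$, as we see at $\eta_i=\one$. This proves (e).

\medskip\noindent
{\it Relation (\ref{cyc}).} For $m=1$ we have $\Psi_\sigma=c_1\epsilon_\sigma$ and $\epsilon_{a\sigma}=(-q)^{n+1-2a}\epsilon_{\sigma a}$, as required. Let $m\ge2$, and fix $a$ and $x$. The difference of the two sides satisfies (\ref{ex}) in $u$. By (e), induction on $m$ and $\theta t^{n+1}=\theta^{-1}$, it vanishes when $(u_1,\dots,u_n)$ is a string. By (\ref{ex}) it then vanishes when any subsequence of length $n$ is a string.

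Consider its symmetric factor in Lemma \ref{basic}(ii). By the degree bound, this factor does not depend on the variables of the $n-1$ blocks of length $m$. We may therefore choose one variable in each of these blocks so as to form a string with a variable of the remaining block. Hence the factor is zero.

\section{Baxter operators}

For any word $\sigma$ of length $nm$ we set
\begin{equation}
X_\sigma(u)=\mu^{-km}\sum_\rho\Psi_{\sigma\rho}(u,1,\dots,1)\,v_\rho\ \in V^{\otimes L}.
\end{equation}
For the empty word this is $\psi$. For a sequence $u$ of length $n(m-1)$ and $0\le r<n$, write
\[
u^{[r]}=(t^nx,\dots,t^{n-r+1}x,\ u,\ t^{n-r-1}x,\dots,x).
\]
Let $\beta,\alpha$ have lengths $r,n-r$. We move the first $r$ arguments to the far end by (\ref{cyc}), bring them back through the chain by (\ref{ex}), and apply (e). The result is
\begin{align}
X_{\beta\sigma\alpha}(u^{[r]})={}&(-1)^rc_m\theta^{n(m-1)+r(2-m-k)}\,t^{|\beta|}\,\phi(t^{-r-1}x)\prod_j(u_j-t^{n-r}x)\nonumber\\
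&\times\sum_{\beta'}\epsilon_{\alpha\beta'}\,T_{\beta_1\beta_1'}(t^{-1}x)\cdots T_{\beta_r\beta_r'}(t^{-r}x)X_\sigma(u). \label{wrap}
\end{align}
Iterating the case $r=1$, with $x$ replaced by $tx$, gives
\begin{align}
&X_{a_1\cdots a_N\hat b_N\cdots\hat b_1}(t^px_1,\dots,t^px_N,\bar x_N,\dots,\bar x_1)\nonumber\\
&\qquad=\nu(x)\prod_{j=1}^N\left\{-t^{a_j}(-q)^{b_j-1}\phi(x_j/t)\right\}T_{a_1b_1}(x_1)\cdots T_{a_Nb_N}(x_N)\psi. \label{XT}
\end{align}
Here $\nu(x)$ is a power of $\theta$ times
\[
c_1\cdots c_N\prod_{i<j}\Big\{(t^px_j-t^nx_i)\prod_{l=1}^{n-1}(t^lx_j-t^nx_i)\Big\}.
\]
It is nonzero at $x_1=\dots=x_N=1$, and at the point (\ref{CP}) this value is $\nu_N$. Taking $N=L$ and using (\ref{inv}), we see that
\begin{equation}
\text{the vectors $X_\sigma(u)$ with balanced $\sigma$ span $\mathcal H$.} \label{span}
\end{equation}

From now on $\sigma$ is balanced. Define
\begin{equation}
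(C_rF)_\sigma(x,u)=\sum_{\alpha,\beta}\epsilon_{\alpha\beta}\,\kappa_\beta\,F_{\beta\sigma\alpha}(u^{[r]}).
\end{equation}
For a permutation $\alpha\beta$ of the $n$ letters we have
\begin{equation}
\epsilon_{\alpha\beta}=(-q)^{|\beta|-r(r+1)/2}\epsilon_\alpha\epsilon_\beta. \label{eps}
\end{equation}
So $\sum_\alpha\epsilon_{\alpha\beta'}\epsilon_{\alpha\beta}t^{|\beta|}$ is a nonzero multiple of $(A_r)_{\beta'\beta}$, and (\ref{wrap}) gives
\begin{equation}
C_rX=\gamma_{r,m}\prod_j(u_j-t^{n-r}x)\,\Lambda_r(x)X(u), \label{CX}
\end{equation}
where $\gamma_{r,m}\ne0$ is independent of $\kappa$ and $L$.

Next let $Q(x)$ be any vector of power series over a commutative algebra. By (b), $G^Q$ is a power series. Set
\[
W_r(x)=\frac{\det(\kappa^jQ(t^jx))_{j=n,\dots,0;\ j\ne n-r}}{\det(\kappa^j\one)_{j=n-1,\dots,0}}.
\]
We claim that
\begin{equation}
C_rG^Q=\gamma_{r,m}\prod_j(u_j-t^{n-r}x)\,W_r(x)\,G^Q(u). \label{CG}
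\end{equation}
Apply (d) $r$ times. This absorbs $\kappa_\beta$. The last $n$ arguments become a rearrangement of $(t^{n-1}x,\dots,x)$, in which $t^jx$ carries $\kappa Q(t^{j+1}x)$ for $j\ge n-r$. The contraction of $G$ with $\epsilon$ is symmetric in these arguments by (c). So we may reorder them and use (e). This proves (\ref{CG}) up to a constant independent of $Q$ and $\kappa$. For $Q=\one$ we have $W_r=\chi_r$, and comparison with (\ref{CX}) at $L=0$ fixes the constant.

We call $(q,\kappa)$ \emph{generic} if $q$ is not a root of unity and $\kappa$ avoids a suitable countable union of proper algebraic subsets, depending on $q$. Generic parameters are dense.

\begin{lem}\label{uniq}
Let $(q,\kappa)$ be generic and $\delta\ge0$. For $m\ge0$ let $F_m$ be a polynomial solution of (\ref{ex}) on the balanced words of length $nm$, homogeneous of degree $n\binom m2+\delta$. Suppose that $F_0=0$ and
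\begin{equation}
C_rF_m=\gamma_{r,m}\,\chi_r\prod_j(u_j-t^{n-r}x)\,F_{m-1}\qquad(0\le r<n,\ m\ge1). \label{hom}
\end{equation}
Then all $F_m$ vanish.
\end{lem}
{\it Proof.} By (\ref{CX}) at $L=0$, $\Psi$ satisfies (\ref{hom}). By Lemma \ref{basic}, $P_m=F_{m,\omega}/\Psi_\omega$ is a polynomial of degree $\delta$, symmetric in each block, and it determines $F_m$. If $\delta=0$, then $F_m=P_m\Psi$, and the case $r=0$ gives $P_m=P_{m-1}=\dots=0$.

Let $\delta>0$. By the case $r=0$ it suffices to treat each $m>\delta$. Divided by $\chi_r$, the equations (\ref{hom}) for this $m$ form a finite linear system for $(F_m,F_{m-1})$. Its coefficients are rational in the ratios $\kappa_a/\kappa_{a+1}$, and are regular where these all vanish. It is enough to show that the system has only the zero solution at that point.

There only the $r$ largest letters occur in $\beta$. By Lemma \ref{basic}(i), the $\omega$-component of the left side is a nonzero multiple of $F_{m,\beta\omega\alpha}(u^{[r]})$, with $\beta=(n,\dots,n-r+1)$ and $\alpha=(n-r,\dots,1)$.

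Use (\ref{ex}) to move each of the $n$ special arguments to the block of its own letter. In a typical step on the left, a string with letters $c,c-1,\dots$ stands in front of the block $c^{m-1}$, and all its members but the first cross this block. The new component is a combination of old components with the same letters in these positions. A string carries no letter twice, so in each of them the block consists of $c$'s. Hence each is a fixed multiple of the component we started from. The steps on the right are the same.

The resulting factor does not depend on $F$. Dividing by the same identity for $\Psi$, we obtain
\[
P_m\big(u^{(1)},t^{j_1}x;\ \dots;\ u^{(n)},t^{j_n}x\big)=P_{m-1}(u),\qquad
j_a=\begin{cases}a-1&(a\le n-r),\\ a&(a>n-r),\end{cases}
\]
where $u^{(a)}$ is the block of the letter $a$.

Write $P_m$ as a polynomial in the power sums of degree $l\le\delta$ of the $n$ blocks. Those of $u$ are algebraically independent, since $m-1\ge\delta$. So this polynomial is invariant under translation by $(t^{lj_a}x^l)_{a,l}$ for every $x$. The periods of a polynomial form a linear space. Hence, for each $l$ and $r$, the vector $(t^{lj_a})_a$ in the variables of degree $l$ is a period. For $r=0,\dots,n-1$ these vectors span $\mathbb C^n$, because $t^l\ne1$. Therefore $P_m$ is constant, and so zero. $\Box$

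\medskip
For generic parameters, Baxter's equation
\begin{equation}
\sum_{r=0}^n(-1)^r\Lambda_r(x)\,\kappa_a^{n-r}\,\mathbf Q_a(t^{n-r}x)=0 \label{Bax}
\end{equation}
has a unique power series solution with $\mathbf Q_a(0)=1$, since $\prod_b(\kappa_at^l-\kappa_b)\ne0$ for $l\ge1$. Its coefficients lie in the commutative algebra generated by the transfer matrices on $\mathcal H$.

By Cramer's rule the determinants built from $\mathbf Q$ are $W_r=g\Lambda_r$, where $g=W_0/\Lambda_0$. We have $W_n(x)=\chi_nW_0(tx)$ and $\Lambda_n(x)=\chi_n\Lambda_0(tx)$. Hence $g(tx)=g(x)$, so $g=1$ and
\begin{equation}
W_r=\Lambda_r. \label{WL}
\end{equation}

\begin{prop}\label{key}
For generic $(q,\kappa)$ the $\mathbf Q_a$ are polynomials of degree at most $k$, and for balanced $\sigma$
\begin{equation}
X_\sigma(u)=G_\sigma\big(u;\mathbf Q(u_1),\dots,\mathbf Q(u_{nm})\big)\,\psi. \label{XG}
\end{equation}
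\end{prop}
{\it Proof.} Both sides satisfy (\ref{ex}), and they agree for $m=0$. By (\ref{CG}) and (\ref{WL}), both satisfy (\ref{CX}). Suppose they differ. Take the least $\delta$ such that, for some $m$, the difference has a nonzero part of degree $n\binom m2+\delta$. Since $\Lambda_r(0)=\chi_r$, each coordinate of these parts satisfies (\ref{hom}). This contradicts Lemma \ref{uniq}, and (\ref{XG}) follows.

Now take $m=1$ and $\sigma=\omega$. Put $u_j=x$, and scale the other arguments to zero. By (a), every monomial of $Z$ has degree at least $\binom{n-1}2$ in those arguments. So their vectors may be replaced by $\mathbf Q(0)=\one$, and the right side of (\ref{XG}) becomes $\lambda_j(\mathbf Q(x))\psi$. Here $\lambda_j$ is a linear form which is independent of $x$ and rational in $\kappa$. By (\ref{lim}), the forms $\lambda_1,\dots,\lambda_n$ are generically independent.

The left side has degree at most $k$ in $x$. Hence so has $\mathbf Q_a(x)\psi$. By (\ref{span}) and (\ref{XG}), $\psi$ is cyclic for the commutative algebra, so $\mathbf Q_a$ itself has degree at most $k$. $\Box$

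\section{Correlation functions}

We now pass to the point (\ref{CP}), where $t^p=\theta=1$ and $\chi_r=(-1)^r$.

\medskip\noindent
{\it Proof of Theorem \ref{T1}.} Take $m=1$ in (\ref{CX}). By (\ref{eps}), $\epsilon_{\alpha\beta}\kappa_\beta$ is now a constant multiple of $\epsilon_{\beta\alpha}$. So $C_rX$ is proportional to $\sum_\sigma\epsilon_\sigma X_\sigma$, which is symmetric in its arguments. As $t^p=1$, these arguments are a rearrangement of the string ending in $t^{-r}x$. By (e), $C_rX$ is a constant multiple of $\phi(t^{-r-1}x)\psi$. Thus $\tau_r(x)\psi$ is a constant multiple of $\psi$, and $x=0$ gives
\begin{equation}
\tau_r(x)\psi=(-1)^r\psi.
\end{equation}
In particular $\Omega\psi=-\psi$, and (\ref{logder}) gives the energy.

For this eigenvalue Baxter's equation becomes
\begin{equation}
\sum_{j=0}^nt^{aj}\phi(t^jx)Q_a(t^jx)=0. \label{Bax0}
\end{equation}
By Appendix A, its polynomial solutions of degree at most $k$ are the multiples of (\ref{Q}), and $Q_a(0)\ne0$. By (a), formula (\ref{main}) is unchanged when the $Q_a$ are rescaled. In this proof we take $Q_a(0)=1$.

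Choose a linear combination of Taylor coefficients of the $\tau_r$ which separates their joint eigenvalues at (\ref{CP}). Its Riesz projector extends $\Pi$ continuously to nearby parameters, and commutes with all transfer matrices. Let generic parameters tend to (\ref{CP}).

We claim that the polynomials $\mathbf Q_a\Pi$ stay bounded. Otherwise, after rescaling, a subsequence tends to a nonzero solution of (\ref{Bax}). This solution has degree at most $k$, vanishes at $x=0$, and has its range in $\Pi\mathcal H$. In a basis of $\Pi\mathcal H$ in which the $\Lambda_r$ are triangular, one of its nonzero matrix elements solves (\ref{Bax0}). This contradicts $Q_a(0)\ne0$.

So along a subsequence the $\mathbf Q_a\Pi$ have limits $\mathbf Q_a^0$. These commute with each other and with the transfer matrices. Then $\mathbf Q_a^0(x)\psi$ solves (\ref{Bax0}), and hence equals $Q_a(x)\psi$. Multiply (\ref{XG}) and (\ref{WL}) by $\Pi$ and take the limit. We obtain
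\begin{equation}
\Pi X_\sigma(u)=G_\sigma^Q(u)\,\psi,\qquad W_0(x)=\phi(x/t).
\end{equation}
By (\ref{span}), $\Pi$ has rank one. Now (\ref{XT}) gives
\begin{align}
D(x)&:=\big\langle(-\kappa_{a_1}T_{a_1b_1}(x_1))\cdots(-\kappa_{a_N}T_{a_Nb_N}(x_N))\big\rangle\nonumber\\
&=\frac{(-q)^{N-b_1-\cdots-b_N}}{\nu(x)\prod_jW_0(x_j)}\,G^Q_{a_1\cdots a_N\hat b_N\cdots\hat b_1}(x_1,\dots,x_N,\bar x_N,\dots,\bar x_1). \label{D}
\end{align}
At $x_j=1$ this is (\ref{main}), by (\ref{inv}). $\Box$

\medskip\noindent
{\it Proof of Theorem \ref{T2}.} Let $\eta_l$ be the vector at the member $t^lx$ of a string $\bar x$. By (b), $Z$ is alternating in $\kappa\eta_1,\dots,\kappa^{n-1}\eta_{n-1}$. So it depends on them only through the covector $\bar\eta=W(\eta_{n-1},\dots,\eta_1,\,\cdot\,)$, and is linear in $\bar\eta$. Write $\bar Q(x)$ for this covector when $\eta_l=Q(t^lx)$. Then
\begin{equation}
M(x)=Q(x)\otimes\bar Q(x)/W_0(x)
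\end{equation}
is the projector onto $Q(x)$ along the vectors $\kappa^lQ(t^lx)$, $0<l<n$.

By (\ref{D}), $\Delta(x)^nD(x)$ is a multilinear function of $M(x_1),\dots,M(x_N)$. Its coefficients are rational functions over $\mathbb Q(q)$, independent of $L$ and regular at $x_1=\dots=x_N=1$. The value $D(1,\dots,1)$ is its coefficient of $\prod_j(x_j-1)^{n(N-j)}$. Hence $D(1,\dots,1)$ is a fixed polynomial in the Taylor coefficients of $M$ at $x=1$ of order at most $n(N-1)<L$.

By Appendix A these coefficients are rational in $L$, with the stated poles. They tend to the Taylor coefficients of the projector built from $Q^\infty(u)=(u^{a/n})_a$.

It remains to write $Z^\infty=\Delta\,G^{Q^\infty}$ as an integral. For $y_j=Q^\infty(u_j)$, both vectors in $\mathcal L$ are values of $\big(w^{(b-1)/n}/(1-t^{1-b})\big)_b$, taken at $w=u_j$ and at $w=e^{2\pi in/p}u_j$. Let the $u_j$ lie on a ray, and let $\mathcal C$ be this ray rotated by $-\pi/p$. For a rational function $R=O(w^{-3})$ with no pole on $\mathcal C$, and $0<s<1$, the residues of $w^sR$ in the plane cut along $\mathcal C$ sum to $(1-e^{2\pi is})\int_{\mathcal C}w^sR\,dw/2\pi i$. By (a) the constant factors come out, and
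\begin{equation}
Z^\infty_\sigma(u)={\rm Const.}\prod_ju_j^{1/n}\prod_{i<j}(u_i-u_j)[u_i,u_j]\int_{\mathcal C^{d'}}\prod_{i=1}^{d'}g_{\ell_i}(w_i)\,dw_i\ Z'^{\,\infty}_{\sigma'}(w). \label{integral}
\end{equation}
The vectors in $Z'^{\,\infty}$ are $(w^{1/n},\dots,w^{(n-1)/n})$. So the same formula, with the same exponent $1/n$, holds at every level. $\Box$

\medskip
Since $\kappa Q^\infty(e^{2\pi in/p}x)=Q^\infty(x)$, property (d) becomes
\begin{equation}
Z^\infty_{a\sigma}(e^{2\pi in/p}x,u)=t^{-a}q^{2-d-m}Z^\infty_{\sigma a}(u,x).
\end{equation}
Together with (c), this is a quantum Knizhnik--Zamolodchikov equation. In the variable $x=e^{n\beta/\xi}$ its step is $2\pi i$, the value postulated in \cite{KY}. For this step and $\xi=p$, the double sine kernel of \cite{KY} reduces to a trigonometric function, with the two poles that appear in $g_\ell$. In (\ref{integral}) each dual site is a string, and there are additional factors $w^{1/n}$. We do not claim a term by term identity with the formula printed in \cite{KY}.

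\medskip\noindent
{\it Proof of Theorem \ref{T3}.} Attach vectors $y_i$ to $x_i$ and covectors $\bar\eta_j$ to strings $\bar z_j$, and set
\[
U=\frac{Z_{a\cdots a\,\hat a\cdots\hat a}(x_1,\dots,x_N,\bar z_N,\dots,\bar z_1)}{\prod_{i<j}[x_i,x_j]\ \prod_{i,j}\prod_{l=1}^n(x_i-t^lz_j)}.
\]
As in Lemma \ref{basic}(ii), $U$ is antisymmetric in the pairs $(x_i,y_i)$ and has no pole at $[x_i,x_j]=0$. By (a) it is $O(x_i^{-1})$.

The residue at $x_i=t^lz_j$ vanishes whenever $\bar\eta_j(\kappa^ly_i)=0$. For in that case we may represent $\bar\eta_j$ with $\eta_l=y_i$ (if $l<n$) or $\eta_{n-1}=\kappa y_i$ (if $l=n$), and apply (b). Since $U$ is linear in each $y_i$ and each $\bar\eta_j$, its partial fraction expansion has the form
\[
U=\sum_{l_1,\dots,l_N=1}^n\Gamma_{l_1\cdots l_N}(z)\det\left(\frac{\bar\eta_j(\kappa^{l_j}y_i)}{x_i-t^{l_j}z_j}\right)_{i,j}.
\]
Take residues in $x_2,\dots,x_N$ so as to single out one index $l_j$, and apply (f). The condition at $x_1=0$ gives $\sum_{l_j}\Gamma\,t^{cl_j}=0$ for $0\le c\le a-2$. The condition at infinity gives the same for $a<c\le n$. By Fourier inversion on $\mathbb Z/p$, with $\Gamma=0$ at $l_j=0$, we find that $\Gamma$ is proportional to $\prod_j(t^{-(a-1)l_j}-t^{-al_j})$.

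Hence, for $a_j=b_j=a$, the function $D(x)$ is $\det K(x_i,x_j)$ times a factor independent of $L$, where
\begin{equation}
K=S_a-S_{a+1},\qquad
S_c(x,z)=\frac{\phi(x)}{\phi(z)W_0(z)}\sum_{l=0}^n\frac{t^{-cl}\,\bar Q(z)\big(\kappa^lQ(x)\big)}{1-t^{-l}x/z}. \label{K}
\end{equation}
For $L=0$ we have $D=(-t^a)^N$ and $K=-t^a(1-t)/(1-tx/z)$. Cauchy's determinant then fixes the factor:
\begin{equation}
D(x)=\prod_{i<j}\frac{(x_i-tx_j)(x_i-t^{-1}x_j)}{(x_i-x_j)^2}\ \det\big(K(x_i,x_j)\big)_{1\le i,j\le N}.
\end{equation}
We have $(1-t)(1-t^{-1})=4\sin^2(\pi/p)$. The limit $x_j\to1$ of $\det K/\Delta(x)^2$ is (\ref{final}), and (\ref{EFP}) follows. $\Box$

\medskip
For $L=\infty$, the $j$-th factor of (\ref{EFP}) is $\varrho^2e^{\varepsilon_j}$, where
\[
\varrho=\frac p{2n}\sin\frac\pi p,\qquad
\varepsilon_j=\log\frac{1-(pj)^{-2}}{1-(2j)^{-2}}=\Big(\frac14-\frac1{p^2}\Big)\frac1{j^2}+O(j^{-4}).
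\]
The product formula for the sine gives $\sum_j\varepsilon_j=\log(n\varrho)$. So the average equals $\varrho^{N^2}\exp(-\sum_j\min(j,N)\varepsilon_j)$, and
\begin{equation}
\lim_{L\to\infty}\left\langle e^{(1)}_{aa}\cdots e^{(N)}_{aa}\right\rangle\sim{\rm Const.}\left(\frac{n+1}{2n}\sin\frac\pi{n+1}\right)^{N^2}N^{\frac1{(n+1)^2}-\frac14}\qquad(N\to\infty).
\end{equation}

\appendix
\section{Baxter polynomials}

We solve (\ref{Bax0}) as Stroganov \cite{S} did for $n=2$. The equation says that $Y_a=\phi Q_a$ contains no power $x^s$ with $s\equiv-a$ modulo $p$. This leaves $L+1$ exponents in $[0,pk]$, among them $0$. The zero of order $L$ at $x=1$ imposes a Vandermonde system of rank $L$. Its solution is the divided difference (\ref{Q}), all of whose coefficients are nonzero. Polynomials of this kind go back to Mahler \cite{M}.

Put $x=e^\zeta$ and $\partial=d/d\zeta$. Comparing the sets of poles in (\ref{Q}), we find
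\[
\partial Y=B(\partial-pk)Y,\qquad B(x)=x\sum_{a<n}e_{a,a+1}+x^2e_{n1}.
\]
That is, $\partial Y=L\mathcal AY$ with $\mathcal A=\frac pnB(B-1)^{-1}$.

The matrix $B$ has the eigenvectors $(e^{2\pi ila/n}x^{a/n})_a$, with eigenvalues $e^{2\pi il/n}x^{p/n}$. Hence $\mathcal A=E/\zeta+\sum_{j\ge0}\mathcal A_j\zeta^j$, where $E$ is the projector with all entries $1/n$. The $\mathcal A_j$ are rational matrices independent of $L$.

Since $\kappa B(tx)\kappa^{-1}=B(x)$, each $\kappa^lY(t^lx)$ solves the same differential equation. Therefore $\partial M=L[\mathcal A,M]$. As $W_0(1)\ne0$, we may expand $M=\sum_{l\ge0}M_l\zeta^l$. The projector $M_0$ commutes with $E$. Its image is $\mathbb C\one$, because $Y_a=\zeta^L/L!+\cdots$ for all $a$. So $M_0=E$.

The differential equation and $M^2=M$ now give
\[
\frac lLM_l-[E,M_l]=\sum_{j=0}^{l-1}[\mathcal A_j,M_{l-1-j}],\qquad
M_l-EM_l-M_lE=\sum_{j=1}^{l-1}M_jM_{l-j}.
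\]
For $0<l<L$, the first relation determines the off-diagonal blocks of $M_l$ with respect to $E$, on dividing by $l/L\mp1$. The second determines the diagonal blocks. So $M_l$ is rational in $L$, has poles only at $\pm1,\dots,\pm l$, and is finite at $L=\infty$.

At $1/L=0$ the recursion is solved by the spectral projector $(x^{(a-b)/n}/n)_{a,b}$ of $B$. This is the projector built from $Q^\infty$, since $\kappa^lQ^\infty(t^lx)=(e^{-2\pi ila/n}x^{a/n})_a$.

\section{A Hankel determinant}

Put $x=e^\zeta$ and $z=e^{\zeta'}$ in (\ref{K}). The terms $l=0$ cancel in $K$, so $K=\sum_{i,j\ge0}K_{ij}\zeta^{L+i}\zeta'^{\,j-L}$ and
\[
\lim_{x_j\to1}\Delta(x)^{-2}\det K(x_i,x_j)=\det(K_{ij})_{0\le i,j<N}.
\]
The number $\bar Q(z)(\kappa^lY(t^lz))$ equals $\phi(z)W_0(z)$ for $l=0$, and vanishes for $0<l<n$. By (\ref{Bax0}) it equals $-\phi(z)W_0(z)$ for $l=n$. Hence
\begin{equation}
S_c(x,z)=\frac1{1-x/z}-\frac{t^c}{1-tx/z}-P_c(x,z), \label{S}
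\end{equation}
where $P_c$ is a polynomial in $x$ of degree less than $pk$.

Expand (\ref{K}) at $x=0$. The sum over $l$ multiplies $Y_b$ only by powers $x^s$ with $s\equiv b-c$. So $S_c$ contains no power $x^s$ with $s\equiv-c$. Neither does the sum of the first two terms of (\ref{S}). Thus the exponents of $P_c$ are among the $L$ roots of $\pi_c$.

For a series $g(\zeta)$, let $I_c[g]$ be the unique combination of the $e^{s\zeta}$, $\pi_c(s)=0$, which equals $g+O(\zeta^L)$. Explicitly,
\[
I_c[e^{\lambda'\zeta}]=\oint\frac{d\lambda}{2\pi i}\,e^{\lambda\zeta}\,\frac{\pi_c(\lambda)-\pi_c(\lambda')}{(\lambda-\lambda')\pi_c(\lambda)}.
\]
Since $S_c=O(\zeta^L)$, the polynomial $P_c$ is $I_c$ applied to the first two terms of (\ref{S}). These are $1/(\zeta'-\zeta)$ plus a function regular at $\zeta=\zeta'=0$. So the polar part of $K$ in $\zeta'$ is $\sum_{r<L}\zeta'^{\,-r-1}(I_{a+1}-I_a)[\zeta^r]$.

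It follows that, for $j<L$, the number $K_{ij}(L+i)!/(L-1-j)!$ is the coefficient of $\lambda^{-L-i-1}\lambda'^{\,L-1-j}$ in the expansion at infinity of
\[
\frac{\pi_a(\lambda')}{\pi_{a+1}(\lambda)}\cdot\frac{R(\lambda)-R(\lambda')}{\lambda-\lambda'},\qquad R=\frac{\pi_{a+1}}{\pi_a}.
\]
With $s_r=n-a+pr$ we have
\[
R(\lambda)=\prod_{r=0}^{k-1}\Big(1-\frac1{\lambda-s_r}\Big)=1-\sum_{r=0}^{k-1}\frac{w_r}{\lambda-s_r},\qquad
w_r=\binom{r-1/p}r\binom{k-1-r+1/p}{k-1-r}.
\]
So the divided difference of $R$ is $\sum_{i,j}m_{i+j}\lambda^{-i-1}\lambda'^{\,-j-1}$, where $m_i=\sum_rw_rs_r^i$ and $m_0=k$. The monic factors $\pi_a$ and $\pi_{a+1}$ act by unitriangular matrices. Therefore
\[
\det(K_{ij})=\det(m_{i+j})\prod_{j=0}^{N-1}\frac{(L-1-j)!}{(L+j)!}
=\frac{\det(m_{i+j})}{L^N\prod_{j=1}^{N-1}(L^2-j^2)^{N-j}}.
\]

The weight $w_r$ is the Hahn weight on $\{0,\dots,k-1\}$ with parameters $(-1/p,1/p)$. By \cite[Section 9.5]{KLS}, the squared norms of its monic orthogonal polynomials of degrees $j$ and $j-1$ have the ratio $(j^2-p^{-2})(k^2-j^2)/(4(4j^2-1))$. The spacing of the $s_r$ multiplies this ratio by $p^2$. A Hankel determinant is the product of the squared norms, so
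\begin{equation}
\det(K_{ij})_{0\le i,j<N}=\frac1{n^N}\prod_{j=1}^{N-1}\left(\frac{(p^2j^2-1)(k^2-j^2)}{4(4j^2-1)(L^2-j^2)}\right)^{N-j}. \label{final}
\end{equation}
For $k<N\le L$ both sides vanish.

\begin{thebibliography}{99}
\bibitem{KY} T.~Kojima and S.~Yamasita, The critical $A_{n-1}^{(1)}$ chain, J. Phys. A 34 (2001) 1181.
\bibitem{JM} M.~Jimbo and T.~Miwa, Quantum KZ equation with $|q|=1$ and correlation functions of the XXZ model in the gapless regime, J. Phys. A 29 (1996) 2923.
\bibitem{JKM} M.~Jimbo, H.~Konno and T.~Miwa, Massless XXZ model and degeneration of the elliptic algebra $A_{q,p}(\widehat{sl}_2)$, hep-th/9610079.
\bibitem{KNR} A.~Kl\"umper, Kh.~S.~Nirov and A.~V.~Razumov, Reduced qKZ equation: general case, arXiv:1905.06014.
\bibitem{BHN} H.~Boos, A.~Hutsalyuk and Kh.~S.~Nirov, On the calculation of the correlation functions of the $sl_3$-model by means of the reduced qKZ equation, arXiv:1804.09756.
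\bibitem{RK} G.~A.~P.~Ribeiro and A.~Kl\"umper, Correlation functions of the integrable $SU(n)$ spin chain, arXiv:1804.10169.
\bibitem{DZ} P.~Di~Francesco and P.~Zinn-Justin, Quantum Knizhnik--Zamolodchikov equation, generalized Razumov--Stroganov sum rules and extended Joseph polynomials, math-ph/0508059.
\bibitem{RS} A.~V.~Razumov and Yu.~G.~Stroganov, Spin chains and combinatorics: twisted boundary conditions, J. Phys. A 34 (2001) 5335.
\bibitem{KMST} N.~Kitanine, J.~M.~Maillet, N.~A.~Slavnov and V.~Terras, Emptiness formation probability of the XXZ spin-1/2 Heisenberg chain at $\Delta=1/2$, hep-th/0201134.
\bibitem{C} L.~Cantini, Finite size emptiness formation probability of the XXZ spin chain at $\Delta=-1/2$, arXiv:1110.2404.
\bibitem{AS} F.~C.~Alcaraz and Yu.~G.~Stroganov, The wave functions for the free-fermion part of the spectrum of the $SU_q(N)$ quantum spin models, cond-mat/0212475.
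\bibitem{RSZ} A.~V.~Razumov, Yu.~G.~Stroganov and P.~Zinn-Justin, Polynomial solutions of qKZ equation and ground state of XXZ spin chain at $\Delta=-1/2$, arXiv:0704.3542.
\bibitem{TV} V.~Tarasov and A.~Varchenko, Jackson integral representations for solutions of the quantized Knizhnik--Zamolodchikov equation, St. Petersburg Math. J. 6 (1995) 275.
\bibitem{Ch} O.~Chalykh, Macdonald polynomials and algebraic integrability, Adv. Math. 166 (2002) 193.
\bibitem{FV} G.~Felder and A.~P.~Veselov, Baker--Akhiezer function as iterated residue and Selberg-type integral, arXiv:0807.3895.
\bibitem{MTV} E.~Mukhin, V.~Tarasov and A.~Varchenko, Spaces of quasi-exponentials and representations of the Yangian $Y(gl_N)$, arXiv:1303.1578.
\bibitem{KRS} P.~P.~Kulish, N.~Yu.~Reshetikhin and E.~K.~Sklyanin, Yang--Baxter equation and representation theory: I, Lett. Math. Phys. 5 (1981) 393.
\bibitem{J} M.~Jimbo, A $q$-analogue of $U(gl(N+1))$, Hecke algebra, and the Yang--Baxter equation, Lett. Math. Phys. 11 (1986) 247.
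\bibitem{MT} J.~M.~Maillet and V.~Terras, On the quantum inverse scattering problem, Nucl. Phys. B 575 (2000) 627.
\bibitem{S} Yu.~G.~Stroganov, The importance of being odd, J. Phys. A 34 (2001) L179.
\bibitem{M} K.~Mahler, Ein Beweis des Thue-Siegelschen Satzes \"uber die Approximation algebraischer Zahlen f\"ur binomische Gleichungen, Math. Ann. 105 (1931) 267.
\bibitem{KLS} R.~Koekoek, P.~A.~Lesky and R.~F.~Swarttouw, Hypergeometric Orthogonal Polynomials and Their $q$-Analogues, Springer, 2010.
\end{thebibliography}

\end{document}
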